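\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Cancellation for homotopy equivalent representations]
{On the Cancellation Problem for Homotopy Equivalent Representations}
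\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we answer the cancellation problem for homotopy equivalent representations of finite groups in the negative. We construct a solvable group $G$ with irreducible representations $V$, $W$, and $U$ such that the unit spheres of $V\oplus U$ and $W\oplus U$ are $G$-homotopy equivalent, while those of $V$ and $W$ are not. The example belongs to an infinite family, in which we determine exactly the summands $U$ that produce an equivalence.

As consequences, one stable class can contain arbitrarily many homotopy types of linear spheres, and two representation spheres can be equivalent as genuine $G$-spectra while remaining inequivalent after every ordinary suspension. Our groups have derived length three, which is the least possible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

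\subsection{The cancellation problem}

The homotopy classification of linear actions on spheres begins with lens spaces. Let $\lambda$ be a faithful complex character of the cyclic group $C_m$, and let $a_i,b_i$ be units modulo $m$. The unit spheres of $\lambda^{a_1}\oplus\cdots\oplus\lambda^{a_t}$ and $\lambda^{b_1}\oplus\cdots\oplus\lambda^{b_t}$ are $C_m$-homotopy equivalent exactly when
\[
a_1\cdots a_t\equiv\pm\, b_1\cdots b_t \pmod m;
\]
see \cite{Olu53}. This condition is unchanged if the same faithful character is added to both representations.

Now let $G$ be any finite group. Representations are finite-dimensional and orthogonal, and a complex representation is also regarded as a real one. We write $S(V)$ for the unit sphere of $V$ and $S^V$ for its one-point compactification.

\begin{df}
Two representations $V$ and $W$ of $G$ are \emph{homotopy equivalent}, written $V\simeq W$, if $S(V)$ and $S(W)$ are $G$-homotopy equivalent. They are \emph{stably homotopy equivalent}, written $V\simeq_s W$, if $V\oplus U\simeq W\oplus U$ for some representation $U$.
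\end{df}

The stable relation says that $S^V$ and $S^W$ are equivalent as genuine $G$-spectra. The \emph{cancellation problem}, which is the subject of Traczyk's survey \cite{Tra86}, asks whether any information is lost in passing to this relation.

\begin{quest}\label{quest:main}
Does $V\simeq_s W$ imply $V\simeq W$ for all representations of every finite group?
\end{quest}

The implication is known for abelian groups, for $p$-groups, and for all groups of odd order; see \cite{Kaw80,tD78,Tra82,Tra86}. To our knowledge, the general case has remained open. We show that the answer is no.

\begin{thmx}[Failure of cancellation]\label{thm:A}
There is a solvable group $G=2_+^{1+24}\rtimes C_{33}$ with irreducible complex representations $V$, $W$, and $U$ of dimension $2^{12}$ such that
\[
V\oplus U\simeq W\oplus U,
\qquad
V\not\simeq W.
\]
\end{thmx}

Theorem~\ref{thm:A} is one case of a classification. Call an integer $m$ \emph{admissible} if it is square-free, composite, and divides $2^\nu+1$ for some $\nu\geq1$. For each admissible $m$, we construct a group
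\[
G_m=E\rtimes C_m,
\]
where $E$ is an extraspecial $2$-group. The irreducible complex representations of $G_m$ that are nontrivial on the center of $E$ are
\[
V_c=\Delta\otimes\lambda^c,\qquad c\in\Z/m.
\]
Here $\Delta$ is the canonical extension of the faithful irreducible representation of $E$, and $\lambda$ is inflated from $C_m$. For a real representation $U$ of $G_m$, let $m_U$ be the product of those primes $p\mid m$ for which no $V_c$ with $p\mid c$ occurs in $U\otimes_\R\CC$.

\begin{thmx}[Classification after adding a summand]\label{thm:B}
Let $m$ be admissible, let $t\geq1$, and let $a_1,\dots,a_t,b_1,\dots,b_t\in(\Z/m)^\times$. Put
\[
V=\bigoplus_{i=1}^tV_{a_i},\qquad W=\bigoplus_{i=1}^tV_{b_i},\qquad
a=\prod_{i=1}^t a_i,\qquad b=\prod_{i=1}^t b_i.
\]
For every real representation $U$ of $G_m$,
\[
V\oplus U\simeq W\oplus U
\quad\Longleftrightarrow\quad
\begin{cases}
a^2\equiv b^2 \pmod m,\\
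a\equiv\pm b \pmod{m_U}.
\end{cases}
\]
\end{thmx}

We have $m_U=m$ for $U=0$ and $m_U=1$ for $U=\Delta$. Hence
\begin{equation}\label{eq:two-relations}
V\simeq W\iff a\equiv\pm b\pmod m,
\qquad
V\simeq_s W\iff a^2\equiv b^2\pmod m.
\end{equation}
The first congruence is the one for lens spaces. The second allows a different sign at each prime divisor of $m$.

The groups $G_m$ are built to create this difference. Each subgroup $C_p$ acts freely on the unit sphere of a suitable fixed subspace of $V$, and this forces $b\equiv\pm a\pmod p$. Stably, the signs at different primes can only be compared through subgroups whose image in $C_m$ has composite order. We arrange that the fixed subspaces of these subgroups have even complex dimension, so that they do not see the signs. Unstably, the signs must also agree with certain degrees of a self-equivalence for the $2$-group $E$, and these degrees are all equal.

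\subsection{Consequences and sharpness}

The loss of information under stabilization is unbounded.

\begin{cor}\label{cor:unbounded}
For every $r\geq2$, some finite solvable group has $2^{r-1}$ irreducible complex representations that are all stably homotopy equivalent and pairwise not homotopy equivalent.
\end{cor}

The failure also persists when all nonzero dimensions and codimensions of fixed subspaces are made large.

\begin{cor}\label{cor:suspension}
The representations $V$ and $W$ in Theorem~\ref{thm:A} can be chosen so that
\[
V^{\oplus t}\oplus\R^j\not\simeq W^{\oplus t}\oplus\R^j
\]
for all odd $t\geq1$ and all $j\geq0$. In particular, $S^V$ and $S^W$ are equivalent as genuine $G$-spectra, but the $G$-spaces $\Sigma^jS^V$ and $\Sigma^jS^W$ are not $G$-homotopy equivalent for any $j$.
\end{cor}

The following positive result limits how simple a counterexample can be.

\begin{thmx}[A class of groups with cancellation]\label{thm:C}
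Suppose that the finite group $G$ has an abelian normal subgroup with supersolvable quotient. Then $V\simeq_sW$ implies $V\simeq W$ for all real representations of $G$.
\end{thmx}

Theorem~\ref{thm:C} overlaps with the earlier positive results, and its proof is a standard reduction by Clifford theory. We include it for two consequences. First, it covers all metabelian groups, so the derived length three of $G_m$ is minimal. Second, it covers all hyperelementary groups. The representations in Theorem~\ref{thm:A} are therefore homotopy equivalent on every hyperelementary subgroup, and in particular on every Sylow subgroup.

\subsection{Outline of Paper}

In Section~\ref{sec:degrees}, we review stable maps between representation spheres, give a criterion for a stable equivalence to yield an unstable one, and realize degree functions by power maps. In Section~\ref{sec:groups}, we construct $G_m$ from a quadratic module over $\F_2$ and compute the fixed subspaces that we need.

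Section~\ref{sec:if} establishes the ``if'' direction of Theorem~\ref{thm:B}, using a parity relation among fixed-point dimensions. Section~\ref{sec:onlyif} establishes the ``only if'' direction, using a congruence in the Burnside ring of $E$. It ends with the proofs of Theorem~\ref{thm:A} and the two corollaries. Section~\ref{sec:positive} contains the proof of Theorem~\ref{thm:C}.

\subsection{Further Questions}

The even dimensions in our construction come from quaternion subgroups of $E$. We do not know whether a nonabelian Sylow $2$-subgroup is necessary.

\begin{quest}
Does cancellation hold for every finite group with abelian Sylow $2$-subgroups?
\end{quest}

\begin{quest}
What is the least order of a group for which cancellation fails? Does it fail for some finite simple group?
\end{quest}

\section{Reduction to fixed-point degrees}\label{sec:degrees}

This section translates both equivalence relations into conditions on degrees. The tools are classical. We prove the two statements that we use in a specific form, namely Proposition~\ref{prop:desuspension} and Lemma~\ref{lem:power}.

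\subsection{Stable maps and the Burnside ring}

Atiyah and Tall studied equivariant maps between the spheres of Galois conjugate representations of $p$-groups \cite{AT69}. Tom Dieck developed the stable classification \cite{tD78}, and tom Dieck and Petrie expressed it through invertible modules over the Burnside ring \cite{tDP78}. Tornehave constructed maps between the unit spheres of conjugate real representations of any finite group \cite{Tor82}. These results feed into the theory of homotopy representations \cite{tDP82} and the Picard group of $G$-spectra \cite{FLM01}; see \cite{Bal23,HY26} for recent accounts.

On the unstable side, Kawakubo classified the representations of abelian groups \cite{Kaw80}, and Traczyk proved cancellation for groups of odd order \cite{Tra82}. Laitinen classified homotopy representations, which need not be linear, by an invariant in an unstable Picard group \cite{Lai86}; see also \cite{Nag88}.

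A \emph{stable map} $\phi\colon S^V\to S^W$ is a morphism in the homotopy category of genuine $G$-spectra. It is represented by a pointed $G$-map $S^{V\oplus U}\to S^{W\oplus U}$. For $H\leq G$, passage to fixed points gives a stable $N_G(H)/H$-map $\phi^H\colon S^{V^H}\to S^{W^H}$.

For a real vector space $X$, put $o(X)=\widetilde H_{\dim X}(S^X;\Z)$. Suppose that $V$ and $W$ have the same \emph{dimension function}, meaning that $\dim V^H=\dim W^H$ for all $H$. Then $\phi^H$ induces a homomorphism
\[
\phi_H\colon o(V^H)\longrightarrow o(W^H),
\]
and these homomorphisms are compatible with the action of $G$. By the equivariant Whitehead theorem, $\phi$ is invertible exactly when every $\phi_H$ is an isomorphism, and in that case its representatives are $G$-homotopy equivalences. Since $S^{V\oplus U}\cong S(V\oplus U\oplus\R)$, we have $V\simeq_sW$ if and only if there is an invertible stable map $S^V\to S^W$.

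Let $\mathcal C(G)$ be the ring of conjugation-invariant integer-valued functions on the subgroups of $G$. We regard the Burnside ring $A(G)$ as the subring spanned by the functions $H\mapsto|T^H|$, where $T$ is a finite $G$-set. By Segal's theorem \cite{Seg71}, the degrees on fixed sets identify the ring of stable self-maps of any $S^V$ with $A(G)$. We use three elementary properties of this ring; see \cite[Chapter~1]{tD79}.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} $|G|\cdot\mathcal C(G)\subseteq A(G)$.
\item\label{B2} If $x\in A(G)$ and $H\trianglelefteq K\leq G$, then
\[
\sum_{gH\in K/H}x(\langle g\rangle H)\equiv0\pmod{[K:H]}.
\]
In particular, $x(H)\equiv x(K)\pmod p$ if $[K:H]$ is a prime $p$.
\item\label{B3} If $x\in A(G)$ and $N\trianglelefteq G$, then $H\mapsto x(HN)$ belongs to $A(G)$.
\end{enumerate}

Suppose that $V$ and $W$ are complex representations with the same dimension function and that $U$ is real. Give $V^H$ and $W^H$ their complex orientations, and give the two copies of $U^H$ the same orientation. A stable map $\phi\colon S^{V\oplus U}\to S^{W\oplus U}$ then has a \emph{degree function} $H\mapsto\deg\phi^H$ in $\mathcal C(G)$. The functions that occur form an $A(G)$-submodule of $\mathcal C(G)$, which does not depend on $U$.

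\subsection{A desuspension criterion}

\begin{df}
An invertible stable map $\phi\colon S^V\to S^W$ is \emph{coherent} if $\phi_H=\phi_K$ whenever $H\leq K$ and $V^H=V^K$.
\end{df}

The definition makes sense because $V^H=V^K$ forces $W^H=W^K$ by dimension. Coherence is the form that Laitinen's unstability conditions \cite{Lai86} take for equivalences of linear spheres.

\begin{prop}\label{prop:desuspension}
Let $V$ and $W$ be real representations of a finite group $G$. Then $V\simeq W$ if and only if there is a coherent invertible stable map $S^V\to S^W$.
\end{prop}

\begin{proof}
A map $g\colon S(X)\to S(Y)$ with $\dim X=\dim Y$ extends radially to $S^X\to S^Y$, and so induces $g_*\colon o(X)\to o(Y)$. If $X=Y=0$, then $g_*=1$. The radial extension of a $G$-homotopy equivalence $S(V)\to S(W)$ is invertible and coherent, which gives one direction.

Conversely, let $\phi$ be coherent and invertible. If $V^G=0$, we replace $\phi$ by $-\phi$ if necessary so that $\phi_G=1$. By coherence, we then have $\phi_K=1$ whenever $V^K=0$. If $V^K\neq0$, let $\overline K\supseteq K$ be the pointwise stabilizer of $V^K$. It is the isotropy group of a generic point of $S(V^K)$, and it satisfies $V^{\overline K}=V^K$ and $\phi_{\overline K}=\phi_K$.

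Let $H_1,\dots,H_s$ represent the conjugacy classes of isotropy groups of $S(V)$, listed with nonincreasing orders. Put $X_j=\bigcup_{i\leq j}G\cdot S(V^{H_i})$. We construct by induction a $G$-map $f\colon X_j\to S(W)$ such that
\begin{equation}\label{eq:match}
(f^{K})_*=\phi_{K}
\end{equation}
for $K=H_1,\dots,H_j$. Equation \eqref{eq:match} then also holds whenever $V^K=0$ or $\overline K$ is conjugate to one of these groups.

Suppose that $f$ is defined on $X_{j-1}$. Put $H=H_j$, $\Gamma=N_G(H)/H$, and $n=\dim V^H$. The set $S(V^H)\cap X_{j-1}$ consists of the points whose isotropy group is strictly larger than $H$, and $\Gamma$ acts freely on its complement in $S(V^H)$. Extending $f$ to $X_j$ amounts to extending its restriction to this set to a $\Gamma$-map $g\colon S(V^H)\to S(W^H)$.

If $n=1$, the two points of $S(V^H)$ lie outside $X_{j-1}$. Exactly one bijection $g$ satisfies $g_*=\phi_H$, and it is $\Gamma$-equivariant because $\phi_H$ is.

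If $n\geq2$, an extension $g$ exists, since the relative cells are free of dimension at most $n-1$ and $S(W^H)$ is $(n-2)$-connected. Let $x\in A(\Gamma)$ be the class of the stable self-map $(\phi^H)^{-1}\circ g$ of $S^{V^H}$. By induction, \eqref{eq:match} holds for every $K$ that properly contains $H$. Hence $x$ takes the value $1$ on all nontrivial subgroups of $\Gamma$, and \ref{B2} gives $x(1)\equiv1\pmod{|\Gamma|}$.

Choose a small top-dimensional disk in $S(V^H)\setminus X_{j-1}$ whose $\Gamma$-translates are disjoint. Alter $g$ on this disk by adding a map of degree $e$, and alter it equivariantly on the translates. The $\Gamma$-modules $o(V^H)$ and $o(W^H)$ are isomorphic through $\phi_H$, so all translates contribute with the same sign. The degree of $g$ therefore changes by $e|\Gamma|$. A suitable choice of $e$ gives $g_*=\phi_H$, which completes the induction.

The resulting map $f\colon S(V)\to S(W)$ satisfies \eqref{eq:match} for every subgroup $K$. Each $f^K$ is thus a homotopy equivalence, and $f$ is a $G$-homotopy equivalence by the equivariant Whitehead theorem.
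\end{proof}

\subsection{Power maps}

Let $Y$ be a complex representation with character $\chi$, and let $k$ be an integer prime to $|G|$. We write $\psi^kY$ for the Galois conjugate representation with character $g\mapsto\chi(g^k)$. It has the same dimension function as $Y$. The next lemma follows the power-map method of \cite{AT69,tD78}.

\begin{lem}\label{lem:power}
Let $Y_1,\dots,Y_s$ be complex representations of $G$, and let $k_1,\dots,k_s$ be integers prime to $|G|$. Suppose that $d\in\mathcal C(G)$ satisfies
\[
d(H)\equiv\prod_{i=1}^s k_i^{\dim_\CC Y_i^H}\pmod{|G|}
\qquad\text{for all }H\leq G.
\]
Then $d$ is the degree function of a stable map $S^{\oplus_iY_i}\to S^{\oplus_i\psi^{k_i}Y_i}$.
\end{lem}

\begin{proof}
Let $R$ be a sum of representations induced from one-dimensional characters, and let $k>0$ be prime to $|G|$. In a suitable basis, $G$ acts on $R$ by monomial matrices whose nonzero entries are $|G|$th roots of unity. Raising each coordinate to the $k$th power defines a $G$-map $S^R\to S^{\psi^kR}$. The subspace $R^H$ has one coordinate for each $H$-orbit of coordinate lines on which the stabilizers act trivially. Hence this map has degree $k^{\dim_\CC R^H}$ on $H$-fixed points.

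By Brauer's induction theorem, there are such representations $R_i$ and $R_i'$ with $Y_i\oplus R_i\cong R_i'$. Choose positive integers $\kappa_i$ and $l_i$ with $\kappa_i\equiv k_i$ and $k_il_i\equiv1\pmod{|G|}$. The smash product of the $\kappa_i$th power map of $R_i'$ and the $l_i$th power map of $\psi^{k_i}R_i$ is a $G$-map
\[
S^{Y_i\oplus R_i\oplus\psi^{k_i}R_i}\longrightarrow S^{\psi^{k_i}Y_i\oplus\psi^{k_i}R_i\oplus R_i}.
\]
Smashing over $i$, we obtain a stable map with the required source and target and with degree function
\[
d_1(H)=\prod_i\kappa_i^{\dim_\CC (R_i')^H}\,l_i^{\dim_\CC R_i^H}\equiv d(H)\pmod{|G|}.
\]

Repeat the construction with integers that are prime to all the $\kappa_i$ and $l_i$. This gives a second degree function $d_2$ such that $d_1(H)$ and $d_2(H)$ are coprime for every $H$. We can therefore write
\[
d=d_1+|G|\,x_1d_1+|G|\,x_2d_2,\qquad x_1,x_2\in\mathcal C(G).
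\]
By \ref{B1}, $d$ lies in the $A(G)$-submodule generated by $d_1$ and $d_2$.
\end{proof}

\section{Construction of the groups \texorpdfstring{$G_m$}{Gm}}\label{sec:groups}

In this section, we fix an admissible divisor $m$ of $2^\nu+1$ and construct $G_m$. For $b\mid m$, we write $C_b$ for the subgroup of order $b$ in $C_m$.

\subsection{A quadratic module}

Let $(M,Q)$ be a quadratic space over $\F_2$ with nondegenerate polar form. A subspace is \emph{totally singular} if $Q$ vanishes on it, and it is \emph{Lagrangian} if, in addition, it has half the dimension of $M$. An \emph{anisotropic plane} is a two-dimensional subspace on whose nonzero vectors $Q=1$.

We recall the basic properties of the Arf invariant. It is additive under orthogonal sums. It is $0$ exactly when $M$ has a Lagrangian subspace, and exactly when $Q$ vanishes on more than half of $M$. If it is $1$, then $M$ contains an anisotropic plane. If $T$ is totally singular, then $T^\perp/T$ has the same Arf invariant as $M$.

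Identify $C_m$ with the group $\mu_m$ of $m$th roots of unity in an algebraic closure of $\F_2$. For a divisor $d>1$ of $m$, put $\K_d=\F_2(\mu_d)$. The automorphism $x\mapsto\bar x=x^{2^\nu}$ of $\K_d$ inverts $\mu_d$, so it has order two. Let $\K_d^+$ be its fixed field. Define
\[
M_d=\K_d,\qquad Q(x)=\Tr_{\K_d^+/\F_2}(x\bar x).
\]
The polar form $\Tr_{\K_d/\F_2}(x\bar y)$ is nondegenerate. If $q=|\K_d^+|$, then $Q$ has
\[
1+(q+1)(q/2-1)=(q^2-q)/2
\]
zeros, so its Arf invariant is $1$. The group $C_m$ acts isometrically on $M_d$ through the projection $\mu_m=\mu_d\times\mu_{m/d}\to\mu_d$, followed by multiplication. Finally, let $M_1$ be an anisotropic plane with trivial action.

There is a unique set $D$ of divisors of $m$ such that, for every $e\mid m$,
\begin{equation}\label{eq:D}
\#\{d\in D: d\mid e\}\text{ is odd}
\quad\Longleftrightarrow\quad
m/e\text{ is composite}.
\end{equation}
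Indeed, \eqref{eq:D} decides whether $e\in D$ once this is known for the proper divisors of $e$. Let $M$ be the orthogonal sum of the $M_d$ with $d\in D$, and write $\dim M=2n$.

The subgroup $C_b$ acts trivially on $M_d$ if $d\mid m/b$, and otherwise it fixes no nonzero vector of $M_d$. It follows from \eqref{eq:D} that
\begin{equation}\label{eq:arf}
\operatorname{Arf}(M^{C_b})=1
\quad\Longleftrightarrow\quad
b\text{ is composite}.
\end{equation}

\begin{exam}\label{exam:33}
For $m=33=2^5+1$, we have $D=\{1,3,11,33\}$. The four summands have dimensions $2$, $2$, $10$, and $10$, so $n=12$.
\end{exam}

\begin{lem}\label{lem:module}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every prime $p\mid m$, the space $M$ has a $C_p$-invariant Lagrangian subspace.
\item If $B\leq C_m$ has composite order and $T\subseteq M$ is a $B$-invariant totally singular subspace, then $M^B\cap T^\perp$ contains an anisotropic plane.
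\end{enumerate}
\end{lem}

\begin{proof}
For (1), write $M=M^{C_p}\perp M'$, where $M'$ is the sum of the $M_d$ with $d\in D$ and $p\mid d$. By \eqref{eq:arf} for $b=1$ and $b=p$, both summands have Arf invariant $0$. Any Lagrangian subspace of $M^{C_p}$ is invariant, so it remains to treat $M'$.

The space $M'$ is a vector space over $\K_p$, on which $C_p$ acts by scalars. It carries the nondegenerate Hermitian form
\[
h(x,y)=\sum_d\Tr_{\K_d/\K_p}(x_d\bar y_d).
\]
Conjugation is nontrivial on $\K_p$, so $\K_d=\K_d^+\otimes_{\K_p^+}\K_p$. Therefore $Q(x)=\Tr_{\K_p^+/\F_2}h(x,x)$.

Choose an orthonormal basis $u_1,\dots,u_s$ for $h$. It exhibits the quadratic space $M'$ as an orthogonal sum of $s$ copies of $M_p$, so $s$ is even. The form $h$ vanishes on the $\K_p$-span of $u_1+u_2,\dots,u_{s-1}+u_s$. This span is an invariant Lagrangian subspace of $M'$.

For (2), write $M=M^B\perp M''$. Since $|B|$ is odd, $T=T^B\oplus(T\cap M'')$. By \eqref{eq:arf}, the quadratic space $(M^B\cap(T^B)^\perp)/T^B$ has Arf invariant $1$, so it contains an anisotropic plane. Any linear lift of this plane to $M^B\cap(T^B)^\perp$ is anisotropic and orthogonal to both summands of $T$.
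\end{proof}

\subsection{The group and its fixed subspaces}

Let $E=2_+^{1+2n}$ be the extraspecial group associated with $M$. Its center $Z$ has order two and $E/Z=M$. Under $Z\cong\F_2$, squares in $E$ are given by $Q$, and commutators are given by the polar form. The homomorphism $\Aut(E)\to O(M,Q)$ is surjective, and its kernel is a $2$-group \cite{Win72}. By the Schur--Zassenhaus theorem, the action of $C_m$ on $M$ lifts to $E$. Fix a lift, and put
\[
G_m=E\rtimes C_m.
\]
We write $\pi\colon G_m\to C_m$ for the projection.

The group $E$ has exactly one irreducible complex representation that is nontrivial on $Z$. It has dimension $2^n$, and its character vanishes outside $Z$. Since $m$ is odd, this representation has a unique extension $\Delta$ to $G_m$ whose determinant is trivial on $C_m$ \cite[Corollary~8.16]{Isa76}. By Gallagher's theorem \cite[Corollary~6.17]{Isa76}, the irreducible representations of $G_m$ that are nontrivial on $Z$ are precisely the $V_c=\Delta\otimes\lambda^c$.

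The uniqueness of $\Delta$ shows that its character is rational-valued. Hence
\begin{equation}\label{eq:galois}
\psi^kV_c\cong V_{kc}
\end{equation}
for all $k$ prime to $|G_m|$. In particular, $V_c$ and $V_{-c}$ are isomorphic as real representations.

Call a subgroup $L\leq E$ \emph{Lagrangian} if $L\cap Z=1$ and $|L|=2^n$. Such a subgroup is elementary abelian and maps isomorphically onto a Lagrangian subspace $\overline L$ of $M$.

\begin{prop}\label{prop:fixed}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every prime $p\mid m$, there is a Lagrangian subgroup $L_p$ normalized by $C_p$. For every $c$, the representation of $C_p$ on $V_c^{L_p}$ is $\lambda^c|_{C_p}$.
\item If $H\leq G_m$ and $\pi(H)$ has composite order, then $\dim_\CC V_c^H$ is even for every $c$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), take the preimage in $E$ of the subspace in Lemma~\ref{lem:module}(1). It is elementary abelian and $C_p$-invariant. By Maschke's theorem, it contains an invariant complement $L_p$ to $Z$. The character of $\Delta$ vanishes on $L_p\setminus\{1\}$, so $\Delta^{L_p}$ is a line. The trace of $g\in C_p$ on this line is the average of the character of $\Delta$ over $gL_p$, which is rational. Since $p$ is odd, $C_p$ acts trivially on the line. Tensoring with $\lambda^c$ gives the claim.

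For (2), put $B=\pi(H)$ and $H_0=H\cap E$. By the Schur--Zassenhaus theorem, we may conjugate $H$ so that $H=H_0B$. If $Z\leq H_0$, then $V_c^H=0$. Otherwise, the image $T$ of $H_0$ in $M$ is totally singular and $B$-invariant.

Let $P\leq E$ be the preimage of the plane in Lemma~\ref{lem:module}(2). It is a quaternion group of order $8$. It centralizes $H_0$ because the plane is orthogonal to $T$. The odd-order group $B$ acts trivially on $Z$ and on $P/Z$, so it also centralizes $P$. Consequently, $P$ acts on $V_c^H$, with its central involution acting by $-1$. Every such complex representation of $P$ is a multiple of the two-dimensional irreducible representation.
\end{proof}

The use of a quaternion group to force even fixed-point dimensions is familiar from Serre's example $Q_8\times C_3$ \cite[Exercise~13.4]{Ser77}.

\section{Verification of the equivalences in Theorem~\ref{thm:B}}\label{sec:if}

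In this section, we show that the two congruences in Theorem~\ref{thm:B} are sufficient. We construct an invertible stable map with an explicit degree function and then check that it is coherent.

For $c\in\Z/m$ and $H\leq G_m$, put
\[
v_c(H)=\dim_\CC V_c^H.
\]
For fixed $H$, this number depends only on the residue of $c$ modulo $|\pi(H)|$. If $c$ is a unit, then $v_c=v_1$ by \eqref{eq:galois}.

\begin{lem}\label{lem:parity}
If $e\in\Z/m$ is an idempotent, then $v_1+v_{1-e}+v_e+v_0$ takes only even values.
\end{lem}

\begin{proof}
If $|\pi(H)|$ is composite, all four terms are even by Proposition~\ref{prop:fixed}(2). Otherwise, $e$ is congruent to $0$ or $1$ modulo $|\pi(H)|$, and the value at $H$ is $2v_1(H)+2v_0(H)$.
\end{proof}

\begin{proof}[Proof of the ``if'' direction of Theorem~\ref{thm:B}]
Replacing $b_1$ by $-b_1$ does not change the real representation $W$, so we may assume that $a\equiv b\pmod{m_U}$. Choose integers $k_i$ with
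\[
k_i\equiv1\pmod{|E|},\qquad k_ia_i\equiv b_i\pmod m,
\]
and put $k=k_1\cdots k_t$. Then $k^2\equiv1\pmod{|G_m|}$ and $k\equiv1\pmod{m_U}$.

Let $\Pi$ be the set of primes $p\mid m$ with $k\equiv-1\pmod p$. No prime in $\Pi$ divides $m_U$. Let $e\in\Z/m$ be the idempotent that is $1$ modulo the primes in $\Pi$ and $0$ modulo the other prime divisors of $m$. It satisfies
\begin{equation}\label{eq:idempotent}
k(1-e)=1-e,\qquad -ke=e.
\end{equation}

We apply Lemma~\ref{lem:power} to the following representations and integers:
\[
\begin{array}{cccccc}
V_{a_1},&\dots,&V_{a_t},&V_{1-e},&V_e,&V_0,\\[2pt]
k_1,&\dots,&k_t,&k,&-k,&-k.
\end{array}
\]
Put $Y=V_{1-e}\oplus V_e\oplus V_0$. By \eqref{eq:galois} and \eqref{eq:idempotent}, the source is $S^{V\oplus Y}$ and the target is $S^{W\oplus Y}$. By Lemma~\ref{lem:parity}, the product in Lemma~\ref{lem:power} is
\[
k^{v_1+v_{1-e}+v_e+v_0}\,(-1)^{v_e+v_0}\equiv(-1)^{v_e+v_0}\pmod{|G_m|}.
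\]
The set of degree functions does not depend on the common summand. Hence there is a stable map
\[
\phi\colon S^{V\oplus U}\longrightarrow S^{W\oplus U}
\quad\text{with degree function}\quad
\varepsilon=(-1)^{v_e+v_0}.
\]
All its degrees are $\pm1$, so it is invertible.

To check coherence, let $H\leq K$ satisfy $V^H=V^K$ and $U^H=U^K$. We must show that $\varepsilon(H)=\varepsilon(K)$. For any subgroup $J$, we have $\varepsilon(J)=1$ unless $|\pi(J)|\in\Pi$. Indeed, $v_e(J)$ and $v_0(J)$ are both even if $|\pi(J)|$ is composite, and they are equal if $|\pi(J)|$ is $1$ or a prime outside $\Pi$.

We may therefore assume that one of $|\pi(H)|$ and $|\pi(K)|$ is a prime $p\in\Pi$. Since the first number divides the second, each of them is $1$, $p$, or composite. Because $p\nmid m_U$, some $V_c$ with $p\mid c$ occurs in $U\otimes_\R\CC$. We have $e\equiv1$ and $c\equiv0\pmod p$. Together with Proposition~\ref{prop:fixed}(2), this gives
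\[
\varepsilon(J)=(-1)^{v_1(J)+v_c(J)}\qquad\text{for }J=H,K.
\]
Now $V^H=V^K$ implies $v_1(H)=v_1(K)$, and $U^H=U^K$ implies $v_c(H)=v_c(K)$. Thus $\phi$ is coherent, and Proposition~\ref{prop:desuspension} gives $V\oplus U\simeq W\oplus U$.
\end{proof}

\section{The obstruction to cancellation}\label{sec:onlyif}

In this section, we show that the congruences in Theorem~\ref{thm:B} are necessary. Each subgroup $L_pC_p$ determines a sign, and the following lemma compares the signs for different primes.

\begin{lem}\label{lem:rigidity}
Suppose that $x\in A(E)$ takes only the values $\pm1$. Then $x(L)\,x(LZ)$ has the same value for all Lagrangian subgroups $L\leq E$.
\end{lem}

\begin{proof}
Put $\eta(H)=x(H)\,x(HZ)$. This function belongs to $A(E)$ by \ref{B3}, and it equals $1$ on every subgroup containing $Z$. Let $L$ and $L'$ be Lagrangian. We prove that $\eta(L)=\eta(L')$ by downward induction on $\dim(\overline L\cap\overline{L'})$.

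If $\overline L=\overline{L'}$, then $L'=\{l\,\alpha(l): l\in L\}$ for a homomorphism $\alpha\colon L\to Z$. The polar form is nondegenerate, so $\alpha$ is given by the commutator with an element of $E$. Hence $L$ and $L'$ are conjugate.

Otherwise, choose $u\in L'$ whose image in $M$ lies outside $\overline L=\overline L^{\perp}$. The centralizer $N=C_L(u)$ has index two in $L$. The subgroup $L''=\langle N,u\rangle$ is Lagrangian, and $\overline{L''}$ contains both $\overline L\cap\overline{L'}$ and the image of $u$. By induction, $\eta(L'')=\eta(L')$.

Choose $w\in L\setminus N$, and put $K=\langle N,u,w\rangle$. The subgroup $N$ is central in $K$, and the commutator of the involutions $u$ and $w$ generates $Z$. Therefore $K/N$ is dihedral of order $8$. Each of its three nontrivial rotations generates a subgroup whose preimage contains $Z$. Of its four reflections, two are conjugate to $wN$ and two to $uN$. Congruence \ref{B2} for $N\trianglelefteq K$ reads
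\[
\eta(N)+3+2\eta(L)+2\eta(L'')\equiv0\pmod8.
\]
If $\eta(L)\neq\eta(L'')$, the left side would be $2$ or $4$. Hence $\eta(L)=\eta(L'')=\eta(L')$.
\end{proof}

\begin{proof}[Proof of the ``only if'' direction of Theorem~\ref{thm:B}]
Let $f\colon S^{V\oplus U}\to S^{W\oplus U}$ be the radial extension of a $G_m$-homotopy equivalence of unit spheres. Its degree function $d$ takes values in $\{\pm1\}$.

Fix a prime $p\mid m$, and put $L=L_p$. By Proposition~\ref{prop:fixed}(1), the representations of $C_p$ on $V^L$ and $W^L$ are $\bigoplus_i\lambda^{a_i}$ and $\bigoplus_i\lambda^{b_i}$. Choose positive integers $l_i$ with $l_ib_i\equiv a_i\pmod p$. Raising the $i$th coordinate to the power $l_i$ gives a $C_p$-map $S^{W^L}\to S^{V^L}$. Smash it with the identity of $S^{U^L}$ and compose with $f^L$. The result is a $C_p$-self-map of $S^{V^L\oplus U^L}$ of degree $l_1\cdots l_t\,d(L)$, whose degree on fixed points is $d(LC_p)$. By \ref{B2},
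\begin{equation}\label{eq:localsign}
b\equiv d(L)\,d(LC_p)\,a\pmod p.
\end{equation}
Since this holds for all $p\mid m$, we obtain $a^2\equiv b^2\pmod m$.

Now suppose that $p\mid m_U$. Every irreducible constituent of $(V\oplus U)\otimes_\R\CC$ that is nontrivial on $Z$ is then some $V_c$ with $p\nmid c$. For such $c$, Proposition~\ref{prop:fixed}(1) gives $V_c^{LC_p}=0$. Therefore
\[
(V\oplus U)^{LC_p}=(V\oplus U)^{ZLC_p},
\]
and likewise for $W\oplus U$. The maps $f^{LC_p}$ and $f^{ZLC_p}$ thus coincide, so $d(LC_p)=d(ZLC_p)$. This is the only step that uses that $f$ is a map of spaces.

Since $V^Z=W^Z=0$, the map $f^{ZL}$ is a $C_p$-self-map of $S^{U^{ZL}}$. By \ref{B2}, we have $d(ZLC_p)\equiv d(ZL)\pmod p$. These two signs are equal because $p$ is odd. Congruence \eqref{eq:localsign} becomes
\begin{equation}\label{eq:globalsign}
b\equiv d(L_p)\,d(L_pZ)\,a\pmod p\qquad\text{for all }p\mid m_U.
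\end{equation}

As complex representations of $E$, both $V$ and $W$ are isomorphic to $\Delta^{\oplus t}$. The restriction of $d$ to the subgroups of $E$ is therefore the degree function of a self-map, and it belongs to $A(E)$. By Lemma~\ref{lem:rigidity}, the sign in \eqref{eq:globalsign} does not depend on $p$. Hence $a\equiv\pm b\pmod{m_U}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:suspension}]
By Example~\ref{exam:33}, the group $G_{33}$ has the stated form, and each $V_c$ has dimension $2^{12}$. Take
\[
V=V_1,\qquad W=V_{10},\qquad U=V_0.
\]
We have $10^2\equiv1\pmod{33}$ and $m_U=1$, so Theorem~\ref{thm:B} gives $V\oplus U\simeq W\oplus U$. For odd $t$, we have $10^t\equiv10\not\equiv\pm1\pmod{33}$. Since $m_{\R^j}=33$, Theorem~\ref{thm:B} gives $V^{\oplus t}\oplus\R^j\not\simeq W^{\oplus t}\oplus\R^j$. The assertion about suspensions follows from $\Sigma^jS^V\cong S(V\oplus\R^{j+1})$.
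\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unbounded}]
Put $y=2^{3^j}$ with $j\geq1$, so that $9\mid y+1$. In the factorization $y^3+1=(y+1)(y^2-y+1)$, the second factor exceeds $3$ and is congruent to $3$ modulo $y+1$. It therefore has a prime divisor that does not divide $y+1$. By induction, $2^{3^r}+1$ has at least $r$ distinct prime divisors.

Let $m$ be a product of $r$ of them. The equation $c^2=1$ has $2^r$ solutions in $\Z/m$. Choose one from each pair $\{c,-c\}$. By \eqref{eq:two-relations}, the corresponding representations $V_c$ of $G_m$ have the required properties.
\end{proof}

\begin{rmk}
The restriction to odd $t$ in Corollary~\ref{cor:suspension} cannot be removed for any group. If $\phi$ is an invertible stable map, then $\phi_H=\pm\phi_K$ whenever $H\leq K$ and $V^H=V^K$. Hence $\phi\wedge\phi$ is coherent, and $V\simeq_sW$ always implies $V\oplus V\simeq W\oplus W$.
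\end{rmk}

\section{Cancellation for abelian-by-supersolvable groups}\label{sec:positive}

In this section, we prove Theorem~\ref{thm:C}. We first record the formal properties used in the induction.

The relation $\simeq$ is preserved by direct sums, inflation, and induction. For sums and induction, one extends the maps and homotopies of unit spheres radially to norm-preserving maps, and then takes products. The relation $V\simeq_sW$ implies $V^B\simeq_sW^B$ over $N_G(B)/B$ for every $B\leq G$. Finally, if $V\oplus V'\simeq_sW\oplus W'$ and $V'\simeq_sW'$, then $V\simeq_sW$, because representation spheres are invertible $G$-spectra.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The hypothesis on $G$ passes to subgroups and quotients. We argue by induction on $|G|$ and, for fixed $G$, on $\dim V$. Let $V\simeq_sW$, with $V\neq0$.

Suppose first that $V^N\neq0$ for some nontrivial normal subgroup $N$. Write $V=V^N\oplus V'$ and $W=W^N\oplus W'$. The induction hypothesis for $G/N$ gives $V^N\simeq W^N$. Then $V'\simeq_sW'$, and $V'\simeq W'$ by induction on the dimension. Hence $V\simeq W$. From now on, we may assume that
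\begin{equation}\label{eq:faithful}
V^N=W^N=0\qquad\text{for every nontrivial }N\trianglelefteq G.
\end{equation}

Suppose next that $G$ has a noncyclic abelian normal subgroup. Then it has an elementary abelian normal $p$-subgroup $N$ of rank at least two. By \eqref{eq:faithful}, $V$ is the direct sum of the subspaces $V^B$, where $B$ runs over the subgroups of index $p$ in $N$. Grouping these subgroups into $G$-conjugacy classes gives
\[
V\cong\bigoplus_{(B)}\Ind_{N_G(B)}^GV^B,
\qquad
W\cong\bigoplus_{(B)}\Ind_{N_G(B)}^GW^B.
\]
Since $B\neq1$, the induction hypothesis applies to $N_G(B)/B$ and gives $V^B\simeq W^B$. Again $V\simeq W$.

It remains to consider the case in which every abelian normal subgroup of $G$ is cyclic. Then $G$ is supersolvable. Let $C$ be a maximal abelian normal subgroup. We have $C_G(C)=C$: otherwise, $C_G(C)/C$ would contain a normal subgroup of $G/C$ of prime order, and its preimage would be abelian.

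Every subgroup of $C$ is normal in $G$. By \eqref{eq:faithful}, each irreducible constituent of $V\otimes_\R\CC$ lies over a faithful character of $C$. The stabilizer of such a character is $C_G(C)=C$, so the constituent is induced from $C$ by Clifford's theorem. The character of $V$ thus vanishes outside $C$, and
\[
\dim V^H=
\begin{cases}
\dim V/|H|,&H\cap C=1,\\
0,&H\cap C\neq1.
\end{cases}
\]
Consequently, a proper inclusion $H<K$ satisfies $V^H=V^K$ only when $H\cap C\neq1$. An invertible stable map $\phi\colon S^V\to S^W$ is therefore coherent as soon as $\phi_H=1$ for all $H$ with $H\cap C\neq1$.

Start with any invertible $\phi$, and let $N\leq C$ be nontrivial. Then $\phi^N$ is an invertible stable $G/N$-self-map of $S^0$. Its inflation is a unit $x\in A(G)$ with $x(H)=\phi_{HN}$. After replacing $\phi$ by $x\phi$, we have $\phi_H=1$ for all $H\supseteq N$. If this property already held for another nontrivial subgroup $N'\leq C$, it continues to hold, since then $x(H)=1$ for $H\supseteq N'$. Treating the nontrivial subgroups of $C$ in turn produces a coherent map. Proposition~\ref{prop:desuspension} gives $V\simeq W$.
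\end{proof}

\end{document}
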